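\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sci}{\mathrm{sc}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Resilience of the Local Semicircle Law]{Resilience of the Local Semicircle Law for Wigner Matrices and Dense Random Graphs}
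\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the eigenvalues of an $N \times N$ random matrix can be moved by an adversary who inspects the matrix and then alters its entries. For a real Wigner matrix $H$ with subgaussian entries, we prove that with high probability, for all real symmetric $E$ with zero diagonal at once, the bulk eigenvalue counting function of $H + E$ is within $1 + \| E \|_1^{2/3} + \| E \|_2^2$ of its semicircle prediction, up to a power of $\log N$; the norms are entrywise. With a matching construction, this shows that changing $m$ edges of a dense Erd\H{o}s--R\'enyi graph can displace the counting function by $1 + (m^2 / N)^{1/3}$ and by no more, up to logarithms. In particular, the resilience of the semicircle law on scale $\eta$ is $N^2 \eta^{3/2}$, up to logarithms.
\end{abstract}

\maketitle

\tableofcontents

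\section{Introduction}

Wigner \cite{Wig} showed that the eigenvalues of a large symmetric matrix with independent entries are distributed according to the semicircle law. It is now understood that this law persists on intervals barely longer than the distance between neighboring eigenvalues, and that the number of eigenvalues above a given energy is nearly deterministic \cite{ESY, EYY, TVs}. These facts, known as the \emph{local semicircle law} and \emph{rigidity}, also hold for dense random graphs \cite{EKYY1}.

Once a random structure is known to have some property, one can ask for its \emph{resilience}, the amount by which it must be modified before the property is lost. Sudakov and Vu \cite{SV} proposed a systematic study of this question for graphs and for matrices. The modification may be chosen after seeing the structure, so the modified entries need not retain any independence. To our knowledge, the resilience of the local semicircle law has not been determined on any mesoscopic scale.

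Here we determine it on all such scales in the bulk, up to logarithmic factors. Section \ref{Results} states the results for random graphs, and Section \ref{Context} compares them with earlier work. Section \ref{Uniform} gives the estimate behind them, a form of rigidity for Wigner matrices that holds for all perturbations simultaneously.

\subsection{The Model and Results}
\label{Results}

Throughout, $\varphi = \log N$ and $\rho_{\sci} (t) = (2 \pi)^{-1} \sqrt{(4 - t^2)_+}$. For an $N \times N$ real symmetric matrix $M$, let $\cN_M (x)$ be the number of its eigenvalues that exceed $x$. For $\kappa \in (0, 1)$, the \emph{bulk discrepancy} of $M$ is
\[
\Disc_{\kappa} (M) = \sup_{|x| \le 2 - \kappa} \bigg| \cN_M (x) - N \int_x^{\infty} \rho_{\sci} (t) \, dt \bigg|.
\]

Fix $p \in (0, 1)$ and set $\sigma = \sqrt{p (1 - p)}$. To any simple graph $\cG$ on $\{ 1, \ldots , N \}$, with adjacency matrix $\mathrm{Adj} (\cG)$, we associate
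\[
A (\cG) = \frac{\mathrm{Adj} (\cG) + p \Id}{\sigma \sqrt{N}}.
\]
By the \emph{eigenvalues} $\lambda_1 (\cG) \le \cdots \le \lambda_N (\cG)$ of $\cG$ we mean those of $A (\cG)$. This normalization places the bulk spectrum of the Erd\H{o}s--R\'enyi graph $G (N, p)$ on $[-2, 2]$.

\begin{definition}
Let $\dist (\cG, \cG')$ be the number of edges in the symmetric difference $\cG \triangle \cG'$. The \emph{global resilience} of $\cG$ with respect to a property is the minimum of $\dist (\cG, \cG')$ over all graphs $\cG'$ without that property. The \emph{local resilience} is the minimum, over the same $\cG'$, of the largest degree of $\cG \triangle \cG'$.
\end{definition}

Our first theorem gives the largest discrepancy that $m$ changes can produce. The second gives the cost of breaking the semicircle law on a prescribed interval.

\begin{thm}
\label{discrepancy}
Fix $p, \kappa \in (0, 1)$, and let $\cG$ be distributed as $G (N, p)$. With probability $1 - o(1)$, we have for all $m \in [0, N^2]$ that
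\[
\varphi^{-19} \bigg( 1 + \Big( \frac{m^2}{N} \Big)^{1/3} \bigg) \le \max_{\dist (\cG, \cG') \le m} \Disc_{\kappa} \big( A (\cG') \big) \le \varphi^{19} \bigg( 1 + \Big( \frac{m^2}{N} \Big)^{1/3} \bigg).
\]
\end{thm}

\begin{thm}
\label{resilience}
In the same setting, the following holds with probability $1 - o(1)$ for every closed interval $I \subset [\kappa - 2, 2 - \kappa]$ of length $\eta \in [\varphi^{20} N^{-1}, \varphi^{-10}]$. The global and local resiliences of $\cG$ with respect to having an eigenvalue in $I$ satisfy
\begin{align*}
\varphi^{-30} N^2 \eta^{3/2} & \le R_{\mathrm{glob}} \le \varphi^2 N^2 \eta^{3/2}; \\
\varphi^{-30} \big( 1 + N \eta^{3/2} \big) & \le R_{\mathrm{loc}} \le 2 \varphi^2 \big( 1 + N \eta^{3/2} \big).
\end{align*}
Moreover, every $\cG'$ with $\dist (\cG, \cG') \le \varphi^{-30} N^2 \eta^{3/2}$ has $\big( 1 + o(1) \big) N \int_I \rho_{\sci}$ eigenvalues in $I$.
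\end{thm}

Thus corrupting a fraction $\delta$ of the entries can destroy the semicircle law on scale about $\delta^{2/3}$, but not on larger scales. At the microscopic end, these theorems have an elementary complement.

\begin{prop}
\label{microscopic}
In the same setting, there is a constant $C = C (p, \kappa)$ such that the following holds with probability $1 - o(1)$. If $\dist (\cG, \cG') \le \varphi^{-9} \sqrt{N}$ and $|\lambda_i (\cG)| \le 2 - \kappa$, then $|\lambda_i (\cG') - \lambda_i (\cG)| \le C (N \varphi)^{-1}$.
\end{prop}

\begin{rem}
The bulk local statistics of $\cG$ are those of the Gaussian Orthogonal Ensemble \cite{EKYY2}. By Proposition \ref{microscopic}, they survive any $\varphi^{-9} \sqrt{N}$ changes. By Theorem \ref{resilience}, $\varphi^{32} \sqrt{N}$ changes suffice to destroy them at any given bulk energy.
\end{rem}

\begin{rem}
We have not optimized the powers of $\varphi$. Because of them, the theorems say nothing when $m$ is a fixed fraction of $N^2$. We also do not treat the spectral edges, or graphs with $p \rightarrow 0$.
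\end{rem}

\subsection{Context}
\label{Context}

For random matrices, resilience has been studied chiefly for the rank. Vu \cite{Vu} conjectured that $(1/2 + o(1)) N$ sign changes are needed to make a random sign matrix singular, and Ferber--Luh--McKinley \cite{FLM} proved a version of this for slightly rectangular matrices. This is the closest earlier work that we know. Their proof takes a union bound over all modifications, which works because exact singularity is extremely unlikely. Other works consider different kinds of corruption. Bordenave--Lugosi--Zhivotovskiy \cite{BLZ} and Zhu--Kunisky \cite{ZK} study eigenvectors when entries are resampled at random, and Ivkov--Schramm \cite{IS} design algorithms that tolerate the corruption of a small principal minor.

There are also very general local laws for deformed Wigner matrices $H + E$; see \cite{HKR, CEH} and the references there. In those results $E$ is deterministic or independent of $H$, and the exceptional event depends on $E$. They therefore do not apply to a perturbation computed from $H$.

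Let us indicate what the standard tools give when $m = \delta N^2$ entries are changed. The Hoffman--Wielandt inequality, combined with rigidity, bounds the discrepancy by roughly $N \delta^{1/3}$. One could instead take a union bound over the at most $N^{2m}$ modifications. However, even for Gaussian matrices, a discrepancy of $k$ has probability about $e^{-k^2}$, up to logarithms in the exponent. Hence a direct union bound cannot give more than $N \delta^{1/2}$, however strong the concentration inequality that it uses. Theorem \ref{discrepancy} shows that the answer is the smaller quantity $N \delta^{2/3}$.

Our proof uses several known techniques. We follow the spectral parameter along characteristics, as is done in continuous time in \cite{HL, SW}. We approximate a log-determinant by a martingale indexed by the minors, as in \cite{TVd}. Like Aggarwal \cite{Agg}, we separate typical rows from deviant ones, and control the latter only crudely, through the imaginary part of a Schur complement. We reduce the number of perturbations by Maurey's empirical method \cite{Pis}, whose entrywise form for matrices appears in \cite{AM}.

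\subsection{The Uniform Rigidity Estimate}
\label{Uniform}

\begin{definition}
\label{wigner}
An $N \times N$ real symmetric random matrix $H = \{ h_{ab} \}$ is a \emph{Wigner matrix} with parameter $K$ if it satisfies the following.
\begin{itemize}
\item[\textbf{A1.}] The entries $h_{ab}$ with $a \le b$ are independent and centered.
\item[\textbf{A2.}] For $a \ne b$, we have $\EE [h_{ab}^2] = N^{-1}$.
\item[\textbf{A3.}] For all $a, b$, we have $\EE \big[ \exp (N h_{ab}^2 / K^2) \big] \le 2$.
\end{itemize}
\end{definition}

We write $\| E \|_1 = \sum_{a, b} |E_{ab}|$, $\| E \|_2^2 = \sum_{a, b} |E_{ab}|^2$, and $\| E \|_{\max} = \max_{a, b} |E_{ab}|$. The operator norm is $\| E \|$, and the trace norm is $\| E \|_*$.

\begin{thm}
\label{uniform}
Fix $\kappa \in (0, 1)$ and $K > 0$, and let $H$ be a Wigner matrix with parameter $K$. For $N$ sufficiently large, the following holds with probability at least $1 - e^{- \varphi^2}$. For every real symmetric matrix $E$ with zero diagonal,
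\begin{equation}
\label{uniformbound}
\Disc_{\kappa} (H + E) \le \varphi^{18} \big( 1 + \| E \|_1^{2/3} + \| E \|_2^2 \big).
\end{equation}
\end{thm}

\begin{rem}
Some condition on the diagonal is needed. The choice $E = N^{-1/2} \Id$ produces a discrepancy of order $N^{1/2}$, while $\| E \|_1^{2/3} = N^{1/3}$.
\end{rem}

We outline the proof of Theorem \ref{uniform} in Section \ref{Outline} and carry it out in Sections \ref{Deterministic}, \ref{Sparsify}, and \ref{ProofUniform}. In Section \ref{Graphs} we construct modifications that attain the bound, and we prove the results of Section \ref{Results}.

From now on, $N$ is sufficiently large in terms of $\kappa$, $K$, and $p$. The constants $c, C > 0$, and those implicit in $\lesssim$, $\asymp$, and $O (\cdot)$, depend only on these parameters. The standard basis vectors are denoted by $e_a$.

\section{Outline of the Proof of the Uniform Rigidity Estimate}
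\label{Outline}

We will study the counting function through the logarithm of the characteristic polynomial. Section \ref{Identities} collects the identities that we need. Section \ref{OutlineFixed} states an estimate for a single perturbation, and Section \ref{OutlineAll} explains how to pass from it to all perturbations.

\subsection{Damped Matrices and Their Determinants}
\label{Identities}

We call a matrix \emph{damped} if it has the form $M = S - \ii T$, where $S$ is real symmetric and $T$ is diagonal and nonnegative. If in addition $S$ has zero diagonal, we call $M$ a \emph{perturbation}. For $z = x + \ii y$ with $y > 0$, the eigenvalues of $z - M$ lie in the upper half plane. Using the principal branch of the logarithm, we may thus define
\[
\cL_M (z) = \Tr \log (z - M); \qquad G_M (z) = (M - z)^{-1}.
\]
The matrix $G = G_M (z)$ is complex symmetric, so $\Im G = (G - G^*) / 2 \ii$ is also its entrywise imaginary part.

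\begin{lem}
\label{identities}
With this notation, the following statements hold.
\begin{enumerate}
\item \emph{Ward identity.} We have $\Im G = G^* (y + T) G = G (y + T) G^*$. In particular,
\begin{equation}
\label{ward}
\| G \| \le y^{-1}; \qquad y G^* G \le \Im G; \qquad y G G^* \le \Im G.
\end{equation}

\item \emph{Schur complement.} Let $M'$ be obtained by removing the last row and column of $M$, and let $(v, \mu)$ be the last column, with diagonal entry $\mu$. Then
\begin{equation}
\label{schur}
\cL_M (z) - \cL_{M'} (z) = \log \big( z - \mu + v^{\top} G_{M'} (z) v \big),
\end{equation}
and the argument of this logarithm has imaginary part at least $y$.

\item \emph{Dependence on the damping.} For $\lambda > 0$, set $f (\lambda) = \Tr \big( T \, \Im G_{S - \ii \lambda T} (z) \big)$. Then
\begin{equation}
\label{harnack}
\partial_{\lambda} \Re \cL_{S - \ii \lambda T} (z) = f (\lambda); \qquad \tfrac{1}{2} f(1) \le f (\lambda) \le 2 f(1) \quad \text{for $\lambda \in [1, 2]$}.
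\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from the resolvent identity for $G - G^*$. In the second, the bound on the imaginary part holds because $v$ is real, $\Im G_{M'} \ge 0$, and $\Im \mu \le 0$. The two sides of \eqref{schur} are thus continuous in $z$. They have the same exponential, and both equal $\log z + o(1)$ as $z \rightarrow \ii \infty$, so they coincide. The identity in \eqref{harnack} follows by differentiation. The inequalities are Harnack's inequality for the nonnegative harmonic function $\zeta \mapsto \Im \Tr \big( T (S - \zeta T - z)^{-1} \big)$ on the upper half plane.
\end{proof}

Every $z$ in the upper half plane can be written uniquely as $z = w + w^{-1}$ with $|w| > 1$ and $\Im w > 0$. The Stieltjes transform of $\rho_{\sci}$ is then $m_{\sci} (z) = - w^{-1}$, and
\begin{equation}
\label{lambda}
\Lambda (z) := \int \log (z - t) \rho_{\sci} (t) \, dt = \log w + \frac{1}{2 w^2}.
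\end{equation}
Indeed, both sides have $z$-derivative $w^{-1}$ and equal $\log z + o(1)$ at infinity.

\subsection{When the Perturbation Is Deterministic}
\label{OutlineFixed}

The first step is the following Gaussian tail bound, proved in Section \ref{Deterministic}. It makes no assumption on the operator norm of the perturbation or on its individual rows.

\begin{prop}
\label{fixed}
Let $H$ be a Wigner matrix, and let $E - \ii T$ be a deterministic perturbation. Let $z = x + \ii y$ with $|x| \le 2 - \kappa$ and $0 < y \le 2$. If
\begin{equation}
\label{deltarange}
\varphi^3 \big( 1 + \| E \|_2^2 + \Tr T \big) \le \Delta \le \varphi^{-4} N y,
\end{equation}
then
\[
\PP \Big[ \big| \cL_{H + E - \ii T} (z) - N \Lambda (z) \big| > \Delta \Big] \le \exp \big( - \varphi^{-2} \Delta^2 \big).
\]
\end{prop}

\subsection{When the Perturbation Depends on the Matrix}
\label{OutlineAll}

In this informal discussion we ignore logarithms. Proposition \ref{fixed} controls $e^{\Delta^2}$ perturbations at once, with accuracy $\Delta$. That is enough to cover all suitably discretized matrices with $n = \Delta^2$ nonzero entries.

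Now fix $H$ and an arbitrary $E$. Sampling $n$ entries of $E$ at random and rescaling them gives a sparse matrix $E'$ with mean $E$, such that $\| E' - E \|_2^2$ is typically at most $\| E \|_1^2 / n$. Although $E$ may depend on $H$ in any way, the difference $E' - E$ is fresh centered noise. It should therefore affect the log-determinant only at second order, that is, by $\| E \|_1^2 / \Delta^2$. Equating this error with $\Delta$ gives the exponent $2/3$.

To justify the second order estimate, we need to know that the resolvent of $H + E$ is not too large on the rows where $E$ is concentrated. We have no such information in advance. We will instead damp each row in proportion to the amount by which it was altered. By \eqref{harnack}, the relevant weighted trace of the resolvent is then comparable to a difference of two log-determinants. It can thus be bounded together with them, by a continuity argument. The sampling is done in Section \ref{Sparsify}, and the continuity argument in Section \ref{ProofUniform}.

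\section{The Estimate for Deterministic Perturbations}
\label{Deterministic}

In this section we prove Proposition \ref{fixed} by exposing $M = H + E - \ii T$ one row at a time. Write $T = \diag (t_1, \ldots , t_N)$. After a deterministic permutation of the indices, we may assume that
\begin{equation}
\label{order}
\| E e_1 \| \ge \| E e_2 \| \ge \cdots \ge \| E e_N \|.
\end{equation}
Let $M_j$ be the top left $j \times j$ minor of $M$, and let $\cF_j$ be the $\sigma$-algebra that it generates. We abbreviate $\cL_j = \cL_{M_j}$ and $G_j = G_{M_j}$, with $\cL_0 = 0$.

\subsection{Characteristics}

Write $z = w_0 + w_0^{-1}$, where $w_0 = r_0 e^{\ii \theta}$ and $r_0 > 1$. The relations $x = (r_0 + r_0^{-1}) \cos \theta$ and $y = (r_0 - r_0^{-1}) \sin \theta$ show that $\sin \theta \ge c$, that $r_0 < 4$, and that $r_0 - 1 \asymp y$. Define the segment $\Gamma = \{ r e^{\ii \theta} : r_0 \le r \le 10 \}$. For $w \in \Gamma$ and $0 \le j \le N$, set
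\[
z_j = z_j (w) = w + \frac{j}{N w}; \qquad d_j = d_j (w) = |w| - \frac{j}{N}.
\]
Then $\Im z_j \asymp d_j \le 10$ and $N d_j \ge c N y + N - j$. Since $N y \ge \varphi^7$ by \eqref{deltarange}, it follows that $d_{j - 1} \asymp d_j$ and
\begin{equation}
\label{sums}
\sum_{j = 0}^N (N d_j)^{-1} \lesssim \varphi; \qquad \sum_{j = 0}^N (N d_j)^{-4/3} \lesssim (N y)^{-1/3}.
\end{equation}

We will track the functions
\[
F_j (w) = \cL_j (z_j) - j \log w - \frac{j^2}{2 N w^2}; \qquad \delta_j (w) = \frac{1}{N} \Tr G_j (z_j) + \frac{j}{N w}.
\]
Observe that $F_0 = 0$ and that $F_N (w_0) = \cL_M (z) - N \Lambda (z)$, by \eqref{lambda}. Since $\cL_j' = - \Tr G_j$, we also have
\begin{equation}
\label{derivative}
F_j' (w) = - N z_j' (w) \delta_j (w); \qquad \sin \theta \le |z_j' (w)| \le 2.
\end{equation}
The next lemma shows that a bound on $F_j$ implies one on $\delta_j$ along all of $\Gamma$, including its endpoints.

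\begin{lem}
\label{interpolation}
If $\sup_{\Gamma} |F_j| \le \Delta$, then $|\delta_j (w)| \lesssim \big( \Delta / N d_j \big)^{2/3}$ for all $w \in \Gamma$.
\end{lem}

\begin{proof}
Set $\alpha = 1 + \sup_{\Gamma} |\delta_j|$, so that $|\Tr G_j (z_j)| \le N \alpha$ on $\Gamma$. By \eqref{ward}, we have $|\Tr G_j (z_j)^2| \lesssim N \alpha d_j^{-1}$ and $|\Tr G_j (z_j)^3| \lesssim N \alpha d_j^{-2}$. Hence $|F_j'''| \lesssim N \alpha d_j^{-2}$ on $\Gamma$.

Fix $w \in \Gamma$ and $s \in (0, 1/10]$. Let $u = \pm s d_j (w) e^{\ii \theta}$, with the plus sign if $|w| \le 5$ and the minus sign otherwise. The segment from $w$ to $w + 2u$ lies in $\Gamma$, and $d_j \asymp d_j (w)$ along it. Taylor's theorem gives
\[
F_j' (w) = \frac{-3 F_j (w) + 4 F_j (w + u) - F_j (w + 2u)}{2u} + O (s^2 N \alpha).
\]
By \eqref{derivative}, it follows that
\begin{equation}
\label{stepsize}
|\delta_j (w)| \le C \Big( \frac{\Delta}{s N d_j} + s^2 \alpha \Big).
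\end{equation}
Recall from \eqref{deltarange} that $\Delta / N d_j \lesssim \varphi^{-4}$. Taking for $s$ a constant with $C s^2 \le 1/2$, and maximizing over $w$, we find that $\alpha \le 3$. The lemma now follows from \eqref{stepsize} with $s = (\Delta / N d_j)^{1/3}$.
\end{proof}

Let $\tau$ be the first $j$ for which $\sup_{\Gamma} |F_j| > \Delta$, and set $\tau = N$ if there is none. The event $\{ \tau \ge j \}$ belongs to $\cF_{j - 1}$, and on it Lemma \ref{interpolation} applies to $F_{j - 1}$.

Fix $w \in \Gamma$ and $j \ge 1$. Let $h, g \in \mathbb{R}^{j - 1}$ be the parts above the diagonal of the $j$-th columns of $H$ and $E$, respectively. With $G = G_{j - 1} (z_j)$, define
\[
Z_j = h^{\top} G h - N^{-1} \Tr G + 2 g^{\top} G h - h_{jj}; \qquad \varepsilon_j = d_j^{-1} \| g \|^2.
\]
The numbers $\varepsilon_j$ are deterministic. Since $d_j^{-1}$ increases with $j$, Chebyshev's sum inequality, \eqref{order}, and \eqref{sums} give $\sum_j \varepsilon_j \lesssim \varphi \| E \|_2^2$. Thus, by \eqref{deltarange},
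\begin{equation}
\label{budget}
\sum_{j = 1}^N \big( \varepsilon_j + t_j + (N d_j)^{-1} \big) \lesssim \varphi^{-2} \Delta.
\end{equation}
In what follows, $\psi (u) = \min \{ |u|, |u|^2 \}$.

\begin{lem}
\label{increment}
On the event $\{ \tau \ge j \}$, we have $\| G \|_2^2 \lesssim N / d_j$ and
\[
\Big| F_j (w) - F_{j - 1} (w) - \frac{Z_j}{w} \Big| \lesssim \varphi \bigg( \psi (Z_j) + \Big( \frac{\Delta}{N d_j} \Big)^{4/3} + \varepsilon_j + t_j + \frac{1}{N d_j} \bigg).
\]
\end{lem}

\begin{proof}
Lemma \ref{interpolation} and \eqref{ward} give $\| G_{j - 1} (z_{j - 1}) \|_2^2 \lesssim N / d_j$. Since $z_j - z_{j - 1} = (N w)^{-1}$ is much smaller than $d_j$, the resolvent identity extends this bound to the segment from $z_{j - 1}$ to $z_j$. In particular, it holds for $G$, and $|\cL_{j - 1}''| \lesssim N / d_j$ on that segment. Therefore,
\begin{align}
\label{shifttrace}
N^{-1} \Tr G & = \delta_{j - 1} - \frac{j - 1}{N w} + O \Big( \frac{1}{N d_j} \Big); \\
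\label{shiftlog}
\cL_{j - 1} (z_j) - \cL_{j - 1} (z_{j - 1}) & = - \frac{\delta_{j - 1}}{w} + \frac{j - 1}{N w^2} + O \Big( \frac{1}{N d_j} \Big).
\end{align}

By \eqref{schur}, we have $\cL_j (z_j) - \cL_{j - 1} (z_j) = \log \zeta$, where
\[
\zeta = z_j - h_{jj} + \ii t_j + (h + g)^{\top} G (h + g).
\]
Using \eqref{shifttrace} and $|g^{\top} G g| \lesssim \varepsilon_j$, we find that
\begin{equation}
\label{zetaw}
\zeta - w = Z_j + \delta_{j - 1} + O \big( \varepsilon_j + t_j + (N d_j)^{-1} \big).
\end{equation}
Moreover, \eqref{shiftlog} and the definition of $F_j$ yield
\begin{equation}
\label{fincrement}
F_j (w) - F_{j - 1} (w) = \log \zeta - \log w - \frac{\delta_{j - 1}}{w} + O \Big( \frac{1}{N d_j} \Big).
\end{equation}

We claim that
\begin{equation}
\label{logtaylor}
\Big| \log \zeta - \log w - \frac{\zeta - w}{w} \Big| \lesssim \varphi \, \psi (\zeta - w).
\end{equation}
If $|\zeta - w| \le \frac{1}{2} \sin \theta$, this follows from Taylor's theorem. Otherwise, we use that $\Im \zeta \ge \Im z_j \ge N^{-1}$, however large the $j$-th row is. The left side of \eqref{logtaylor} is then $O \big( \varphi + |\zeta - w| \big)$, which suffices.

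Now insert \eqref{logtaylor} and \eqref{zetaw} into \eqref{fincrement}. The terms linear in $\delta_{j - 1}$ cancel. The lemma follows from Lemma \ref{interpolation} and the bound $\psi (u + v) \le 4 \psi (u) + 4 \psi (v)$.
\end{proof}

\subsection{Typical and Deviant Rows}

We call the row $j$ \emph{typical} if $\varepsilon_j \le 1$, and \emph{deviant} otherwise. In a deviant row, $Z_j$ need not be small, but its contribution can be charged to $\varepsilon_j$.

\begin{lem}
\label{fluctuations}
For each $w \in \Gamma$, we have with probability at least $1 - 5 \exp (- c \Delta^2 / \varphi)$ that
\begin{equation}
\label{twosums}
\bigg| \sum_{j \le \tau} Z_j \bigg| \le \frac{\Delta}{4}; \qquad \sum_{j \le \tau} \psi (Z_j) \le \varphi^{-3/2} \Delta.
\end{equation}
\end{lem}

\begin{proof}
On $\{ \tau \ge j \}$, we have $\| G \| \lesssim d_j^{-1}$, $\| G \|_2^2 \lesssim N d_j^{-1}$, and $\| G g \|^2 \lesssim \varepsilon_j d_j^{-1}$. Let $Z$ denote the real or the imaginary part of $Z_j$. Lemma \ref{hansonwright}, applied to the vector $\sqrt{N} (h, h_{jj})$, shows that on this event
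\begin{equation}
\label{mgf}
\EE \big[ e^{\lambda Z} \, \big| \, \cF_{j - 1} \big] \le \exp \Big( \frac{C \lambda^2 (1 + \varepsilon_j)}{N d_j} \Big), \qquad \text{for $|\lambda| \le c N d_j$}.
\end{equation}
By \eqref{sums}, \eqref{budget}, and \eqref{deltarange}, we have $\sum_j (1 + \varepsilon_j) / N d_j \lesssim \varphi$. Iterating \eqref{mgf} with $\lambda = \pm c \Delta / \varphi$ and applying Markov's inequality, we see that the first bound in \eqref{twosums} fails with probability at most $4 \exp (- c \Delta^2 / \varphi)$.

For the second bound, let $\lambda = c' N y$ for a small constant $c' > 0$; note that $\lambda \ge 1$. We claim that on $\{ \tau \ge j \}$,
\begin{equation}
\label{mgfpsi}
\EE \big[ e^{\lambda \psi (Z_j)} \, \big| \, \cF_{j - 1} \big] \le \exp \Big( C \lambda \big( \varepsilon_j + (N d_j)^{-1} \big) \Big).
\end{equation}
If $j$ is typical, then \eqref{mgf} implies that $\PP [ \psi (Z_j) > v \, | \, \cF_{j - 1} ] \le 4 \exp (- c N d_j v)$ for all $v > 0$. Integrating this bounds the left side of \eqref{mgfpsi} by $1 + C \lambda / N d_j$. If $j$ is deviant, we use $\psi (Z_j) \le |Z_j|$ and \eqref{mgf} to bound it by $4 \exp (C \lambda^2 \varepsilon_j / N d_j)$. This is at most $\exp (C' \lambda \varepsilon_j)$, since $\lambda \lesssim N d_j$ and $\lambda \varepsilon_j \ge 1$. Thus \eqref{mgfpsi} holds in both cases.

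Iterating \eqref{mgfpsi} and using \eqref{budget}, we find that the second bound in \eqref{twosums} fails with probability at most $\exp \big( - \lambda \Delta (\varphi^{-3/2} - C \varphi^{-2}) \big)$. This is at most $e^{- \Delta^2}$, because $N y \ge \varphi^4 \Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
Choose an $N^{-3}$-net of $\Gamma$ with at most $10 N^3$ points. Since $\Delta \ge \varphi^3$, Lemma \ref{fluctuations} shows that \eqref{twosums} holds at all of them with probability at least $1 - \exp (- \varphi^{-2} \Delta^2)$. Restrict to this event, and sum Lemma \ref{increment} over $j \le \tau$. By \eqref{sums}, \eqref{budget}, and \eqref{deltarange}, at each point of the net we have
\[
|F_{\tau} (w)| \le \frac{\Delta}{4} + C \varphi \big( \varphi^{-3/2} \Delta + \Delta^{4/3} (N y)^{-1/3} + \varphi^{-2} \Delta \big) \le \frac{\Delta}{2}.
\]
By \eqref{derivative} and \eqref{ward}, $|F_{\tau}'| \lesssim N^2$ on $\Gamma$, and so $\sup_{\Gamma} |F_{\tau}| \le \Delta$. The definition of $\tau$ now forces $\tau = N$, and hence $|F_N (w_0)| \le \Delta$.
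\end{proof}

\section{Sparsifying the Perturbation}
\label{Sparsify}

The statements in this section are deterministic. Throughout it, $z = x + \ii y$ with $N^{-1} \le y \le 1$.

\subsection{Comparing Determinants}

For a damped matrix $M$, define the real symmetric matrix
\begin{equation}
\label{bdefinition}
B_M (z) = \Id + \int_y^1 \Im G_M (x + \ii u) \, \frac{du}{u}.
\end{equation}
It satisfies $\Id \le B_M (z) \le y^{-1} \Id$, and it will serve as an absolute value for the non-normal matrix $G_M (z)$.

\begin{lem}
\label{comparison}
Let $M$ and $M + V$ be damped $N \times N$ matrices. Set $G = G_M (z)$, $B = B_M (z)$, and $W = B^{1/2} V B^{1/2}$. Then $G = B^{1/2} U B^{1/2}$ for some matrix $U$ with $\| U \| \le 1$, and
\begin{equation}
\label{tracenorm}
\big| \Im \cL_{M + V} (z) - \Im \cL_M (z) \big| \le 2 \pi \| W \|_*.
\end{equation}
If moreover $\| V \| \le N$, then
\begin{equation}
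\label{secondorder}
\big| \cL_{M + V} (z) - \cL_M (z) - \Tr G V \big| \lesssim \varphi \| W \|_2^2.
\end{equation}
\end{lem}

\begin{proof}
Abbreviating $G_u = G_M (x + \ii u)$, we have $G = G_1 - \ii \int_y^1 G_u^2 \, du$. For any vectors $v$ and $v'$, \eqref{ward} gives $|v^* G_1 v'| \le \| v \| \| v' \|$ and
\[
|v^* G_u^2 v'| \le u^{-1} (v^* \Im G_u v)^{1/2} (v'^* \Im G_u v')^{1/2}.
\]
By the Cauchy--Schwarz inequality, $|v^* G v'| \le (v^* B v)^{1/2} (v'^* B v')^{1/2}$. This is the first claim.

Let $\mu_1, \ldots , \mu_N$ be the eigenvalues of $G V$. This matrix is similar to $U W$, so Weyl's inequalities give
\begin{equation}
\label{weyl}
\sum_i |\mu_i| \le \| W \|_*; \qquad \sum_i |\mu_i|^2 \le \| W \|_2^2.
\end{equation}
For $s \in [0, 1]$, the matrix $M + s V$ is damped. Hence
\[
\prod_i (1 + s \mu_i) = \exp \big( \cL_{M + s V} (z) - \cL_M (z) \big)
\]
does not vanish, and no $\mu_i$ lies in $(- \infty, -1]$. By continuity in $s$, it follows that $\cL_{M + V} (z) - \cL_M (z) = \sum_i \log (1 + \mu_i)$, with principal branches. Since $|\arg (1 + \mu)| \le 2 \pi |\mu|$, this and \eqref{weyl} imply \eqref{tracenorm}.

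If $\| V \| \le N$, then $(\Id + G V)^{-1} = \Id - G_{M + V} (z) V$ has norm at most $1 + N^2$. Thus $|1 + \mu_i| \ge (1 + N^2)^{-1}$. Treating the cases $|\mu_i| \le 1/2$ and $|\mu_i| > 1/2$ separately, we obtain $|\log (1 + \mu_i) - \mu_i| \lesssim \varphi |\mu_i|^2$. Summing over $i$ gives \eqref{secondorder}.
\end{proof}

\subsection{Sampling the Entries}

\begin{definition}
\label{sparseclass}
An \emph{atom} is a matrix equal to $0$, to $\pm \beta^{-1} (e_a e_b^{\top} + e_b e_a^{\top})$ with $a < b$, or to $- \ii \beta^{-1} e_a e_a^{\top}$, where $\beta \in \{ 1, \ldots , 2N \}$. For $Q > 0$ and an integer $n \ge 1$, let $\cX (Q, n)$ be the set of matrices $Q n^{-1} (Y_1 + \cdots + Y_n)$, where the $Y_i$ are atoms.
\end{definition}

Each element of $\cX (Q, n)$ is a perturbation, and $|\cX (Q, n)| \le N^{4n}$. The parameter $\beta$ lets us sample more finely in the rows where the resolvent is large, without making $\cX (Q, n)$ depend on that resolvent.

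\begin{lem}
\label{sampling}
Let $H$ be any real symmetric matrix, let $X = E - \ii T$ be a perturbation, and set $B = B_{H + X} (z)$. Suppose that
\[
4 \sum_{a, b} |X_{ab}| B_{aa} \le Q; \qquad Q^2 \le n N.
\]
Then there exists $X' = E' - \ii T' \in \cX (Q, n)$ such that
\[
\| E' - E \|_2^2 \le \frac{4 Q^2}{n}; \qquad \Tr T' \le 4 \Tr T; \qquad \big| \cL_{H + X'} (z) - \cL_{H + X} (z) \big| \lesssim \varphi \Big( 1 + \frac{Q^2}{n} \Big).
\]
\end{lem}

\begin{proof}
Set $\beta_{ab} = \lceil B_{aa} \rceil + \lceil B_{bb} \rceil \le 2N$ and $\pi_{ab} = Q^{-1} \beta_{ab} |X_{ab}|$. Since $\lceil B_{aa} \rceil \le 2 B_{aa}$, we have $\sum_{a \le b} \pi_{ab} \le 1$. Define a random atom $Y$ as follows. For each $a \le b$, with probability $\pi_{ab}$ its only nonzero entries are $Y_{ab} = Y_{ba} = \beta_{ab}^{-1} X_{ab} / |X_{ab}|$. With the remaining probability, $Y = 0$. Then $Q \, \EE [Y] = X$.

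Let $G = G_{H + X} (z)$. Lemma \ref{comparison} gives $|G_{ab}| \le (B_{aa} B_{bb})^{1/2}$. Since $2 (B_{aa} B_{bb})^{1/2} \le \beta_{ab}$, we always have
\[
\| B^{1/2} Y B^{1/2} \|_2 \le 1; \qquad |\Tr G Y| \le 1.
\]
Let $X' = Q n^{-1} (Y_1 + \cdots + Y_n)$, where the $Y_i$ are independent copies of $Y$. Set $V = X' - X$ and $W = B^{1/2} V B^{1/2}$. As $V$ is a sum of independent centered matrices,
\[
\EE \| W \|_2^2 \le \frac{Q^2}{n}; \qquad \EE |\Tr G V|^2 \le \frac{Q^2}{n}; \qquad \EE [\Tr T'] = \Tr T.
\]
By Markov's inequality, there is an outcome in which each of these three quantities is at most four times the corresponding right side. Since $B \ge \Id$, in this outcome $\| V \|_2^2 \le \| W \|_2^2 \le 4 Q^2 / n$. This bounds $E' - E$, which is the entrywise real part of $V$, and it shows that $\| V \| \le N$. The last estimate of the lemma then follows from \eqref{secondorder}.
\end{proof}

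\section{Proof of Theorem \ref{uniform}}
\label{ProofUniform}

For an integer $k \ge 1$, define
\[
\Delta = \varphi^{12} k; \qquad \eta = \frac{\varphi^{16} k}{N}; \qquad n = \lceil \varphi^{-4} \Delta^2 \rceil; \qquad Q = \varphi^2 \sqrt{k} \, \Delta.
\]
We only consider those $k$ for which $\eta \le \kappa / 10$. For these, $Q^2 / n \le \varphi^8 k \le N$. Let $\cX_k$ consist of the elements $E' - \ii T'$ of $\cX (Q, n)$ that satisfy $1 + \| E' \|_2^2 + \Tr T' \le \varphi^9 k$. Also let
\[
\mathcal{D}_k = \{ x + \ii y : |x| \le 2 - \kappa / 2, \ \eta \le y \le 1 \}.
\]

Let $\Omega$ be the event that
\begin{equation}
\label{omega}
\big| \cL_{H + X'} (z) - N \Lambda (z) \big| \le 2 \Delta, \qquad \text{for all such $k$, all $X' \in \cX_k$, and all $z \in \mathcal{D}_k$}.
\end{equation}
Proposition \ref{fixed}, with $\kappa / 2$ in place of $\kappa$, applies to each such pair $(X', z)$. The left side of \eqref{omega} is $O(N^2)$-Lipschitz in $z$, so it suffices to apply the proposition on an $N^{-2}$-net of $\mathcal{D}_k$. Since $n \varphi \lesssim \varphi^{-3} \Delta^2$, we obtain
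\[
1 - \PP [\Omega] \le \sum_k N^{4n + 5} \exp (- \varphi^{-2} \Delta^2) \le e^{- \varphi^2}.
\]

For the rest of this section, fix a realization of $H$ in $\Omega$ and a real symmetric $E$ with zero diagonal. Set
\[
k = \big\lceil 1 + \| E \|_1^{2/3} + \| E \|_2^2 \big\rceil.
\]
If $\eta > \kappa / 10$, then the right side of \eqref{uniformbound} exceeds $N$ and there is nothing to prove. So assume that $\eta \le \kappa / 10$. Define the damping $T = \diag (t_1, \ldots , t_N)$ and the matrices $M_{\lambda}$ by
\[
t_a = k^{-1/2} \sum_b |E_{ab}|; \qquad M_{\lambda} = H + E - \ii \lambda T.
\]
Then $\Tr T = k^{-1/2} \| E \|_1 \le k$.

\begin{lem}
\label{bootstrap}
For every $z \in \mathcal{D}_k$, we have
\[
\big| \cL_{M_1} (z) - N \Lambda (z) \big| \le 3 \Delta; \qquad \Tr \big( T B_{M_1} (z) \big) \le 27 \varphi \Delta.
\]
\end{lem}

\begin{proof}
Fix $x$ with $|x| \le 2 - \kappa / 2$, and set $f (\lambda, y) = \Tr \big( T \, \Im G_{M_{\lambda}} (x + \ii y) \big)$. Suppose that $y \in [\eta, 1]$ is such that
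\begin{equation}
\label{hypothesis}
f (1, u) \le 13 \Delta, \qquad \text{for all $u \in [y, 1]$}.
\end{equation}
We will show that the lemma holds at $z = x + \ii y$, and that $f (1, y) \le 12 \Delta$.

Let $\lambda \in \{ 1, 2 \}$ and $B = B_{M_{\lambda}} (z)$. By \eqref{bdefinition}, \eqref{harnack}, and \eqref{hypothesis},
\[
\Tr T B = \Tr T + \int_y^1 f (\lambda, u) \, \frac{du}{u} \le k + 26 \varphi \Delta \le 27 \varphi \Delta.
\]
The perturbation $X = E - \ii \lambda T$ satisfies $\sum_b |X_{ab}| = (\sqrt{k} + \lambda) t_a \le 3 \sqrt{k} \, t_a$. Consequently,
\[
4 \sum_{a, b} |X_{ab}| B_{aa} \le 12 \sqrt{k} \, \Tr T B \le Q.
\]
Let $X' = E' - \ii T'$ be given by Lemma \ref{sampling}. It satisfies
\[
1 + \| E' \|_2^2 + \Tr T' \le 1 + 2k + 8 \varphi^8 k + 8k \le \varphi^9 k,
\]
so $X' \in \cX_k$. It also satisfies $|\cL_{H + X'} (z) - \cL_{M_{\lambda}} (z)| \le C \varphi^9 k \le \Delta$. By \eqref{omega}, we conclude that
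\[
\big| \cL_{M_{\lambda}} (z) - N \Lambda (z) \big| \le 3 \Delta, \qquad \text{for $\lambda \in \{ 1, 2 \}$}.
\]
Thus the lemma holds at $z$. Using both values of $\lambda$ together with \eqref{harnack}, we further find that
\[
f (1, y) \le 2 \int_1^2 f (\lambda, y) \, d \lambda = 2 \Re \big( \cL_{M_2} (z) - \cL_{M_1} (z) \big) \le 12 \Delta.
\]

The hypothesis \eqref{hypothesis} holds at $y = 1$, since $f (1, 1) \le \Tr T \le k$. As $f (1, \cdot)$ is continuous, the improvement just obtained shows that it holds for every $y \in [\eta, 1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We first remove the damping. Let $z = x + \ii \eta$ with $|x| \le 2 - \kappa / 2$, and apply \eqref{tracenorm} with $M = M_1$ and $V = \ii T$. In this case $\| W \|_* = \Tr \big( T B_{M_1} (z) \big)$, so Lemma \ref{bootstrap} yields
\[
\big| \Im \cL_{H + E} (z) - N \Im \Lambda (z) \big| \lesssim \varphi \Delta \le N \eta.
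\]
Let $\lambda_1, \ldots , \lambda_N$ be the eigenvalues of $H + E$, and let $\chi (u) = 1/2 + \pi^{-1} \arctan (u / \eta)$. The last estimate says that the functions
\[
\Phi (x) = \sum_i \chi (\lambda_i - x); \qquad \Phi_{\sci} (x) = N \int \chi (t - x) \rho_{\sci} (t) \, dt
\]
differ by $O (N \eta)$ for $|x| \le 2 - \kappa / 2$.

It remains to remove the smoothing. The function $\Phi_{\sci}$ is $O(N)$-Lipschitz, and the number of $\lambda_i$ in $[x, x + \eta]$ is at most $C \big( \Phi (x) - \Phi (x + \eta) \big)$. Hence each interval of length $\eta$ in $[\kappa / 2 - 2, 2 - \kappa / 2]$ contains $O (N \eta)$ eigenvalues. For $|x| \le 2 - \kappa$, it follows that
\[
\big| \cN_{H + E} (x) - \Phi (x) \big| \le \sum_i \min \Big\{ 1, \frac{\eta}{|\lambda_i - x|} \Big\} \lesssim \varphi N \eta.
\]
Here, the eigenvalues at distance more than $\kappa / 4$ from $x$ contribute $O (N \eta)$ in total. In the same way, $\big| \Phi_{\sci} (x) - N \int_x^{\infty} \rho_{\sci} \big| \lesssim \varphi N \eta$. Therefore $\Disc_{\kappa} (H + E) \lesssim \varphi N \eta = \varphi^{17} k$, which implies \eqref{uniformbound}.
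\end{proof}

\section{Resilience of Random Graphs}
\label{Graphs}

Let $\cG$ be distributed as $G (N, p)$, and let $A = A (\cG)$. Denoting the all-ones vector by $\mathbf{1}$, we have
\begin{equation}
\label{ah}
A = H + \frac{p}{\sigma \sqrt{N}} \mathbf{1} \mathbf{1}^{\top},
\end{equation}
where $H$ is a Wigner matrix with zero diagonal, whose parameter depends only on $p$. In Section \ref{Entries} we estimate the resolvent of $A$. In Section \ref{Gap} we use this to open a gap in its spectrum, and in Section \ref{Conclusion} we prove the results of Section \ref{Results}.

\subsection{The Resolvent Entries}
\label{Entries}

The next lemma is a standard entrywise local law; compare \cite{EKYY1}. We include a proof to obtain it with a fixed power of $\varphi$. Set $y_0 = \varphi^8 / N$.

\begin{lem}
\label{entrywise}
With probability $1 - o(1)$, we have $\| H \| \lesssim 1$ and
\[
\big\| G_A (z) - m_{\sci} (z) \Id \big\|_{\max} \lesssim \Psi := \varphi (N y)^{-1/2},
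\]
for all $z = x + \ii y$ with $|x| \le 2 - \kappa$ and $y_0 \le y \le 1$.
\end{lem}

\begin{proof}
The bound $\| H \| \lesssim 1$ holds with probability $1 - e^{-cN}$, by the usual net argument. Since the resolvent is $N^2$-Lipschitz in $z$, it suffices to prove the second bound for a fixed $z$ and a fixed pair of indices $a \ne b$, with probability $1 - O (e^{- c \varphi^2})$.

Apply Proposition \ref{fixed}, with $E = T = 0$ and $\Delta = \varphi^3$, on an $N^{-2}$-net of the circle of radius $\kappa y / 2$ around $z$. Cauchy's estimate then gives $|N^{-1} \Tr G_H (z) - m_{\sci}| \lesssim \varphi^3 / N y \le \Psi$. Let $A^{\circ}$ and $H^{\circ}$ be the minors obtained by removing the indices $a$ and $b$, and set $R = (A^{\circ} - z)^{-1}$. By interlacing, $|\Tr R - \Tr G_H (z)| \lesssim y^{-1}$. Hence
\[
N^{-1} \Tr R = m_{\sci} + O (\Psi); \qquad \| R \|_2^2 \lesssim N / y.
\]

Let $u \in \mathbb{R}^{N - 2}$ have all entries equal to $N^{-1/2}$. By \eqref{ah}, we have $(A^{\circ} - z) u = q + \gamma u$, where $q = (H^{\circ} - z) u$ has bounded norm and $\gamma \asymp \sqrt{N}$. Thus $\gamma R u = u - R q$. This gives first $\| R u \| \lesssim (\gamma y)^{-1}$, and then
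\[
|u^{\top} R u| = \gamma^{-1} \big| \| u \|^2 - q^{\top} R u \big| \lesssim N^{-1/2} + (N y)^{-1} \lesssim \Psi.
\]
In particular, $\| R u \|^2 \lesssim y^{-1}$ by \eqref{ward}.

For $i \in \{ a, b \}$, the $i$-th column of $A$, with its entries $a$ and $b$ removed, is $v_i = h_i + p \sigma^{-1} u$. Here $h_i$ is the corresponding column of $H$, which is independent of $R$. Lemma \ref{hansonwright}, applied conditionally on $R$, shows that with the required probability
\[
h_i^{\top} R h_j = \mathbf{1}_{i = j} N^{-1} \Tr R + O (\Psi); \qquad h_i^{\top} R u = O (\Psi), \qquad \text{for $i, j \in \{ a, b \}$}.
\]
By the Schur complement formula, the inverse of the $\{ a, b \}$ block of $G_A (z)$ has entries
\[
A_{ij} - z \mathbf{1}_{i = j} - v_i^{\top} R v_j = - (z + m_{\sci}) \mathbf{1}_{i = j} + O (\Psi) = m_{\sci}^{-1} \mathbf{1}_{i = j} + O (\Psi).
\]
Since $|m_{\sci}| \le 1$ and $\Psi \le \varphi^{-3}$, inverting this block proves the lemma.
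\end{proof}

For real $t$ and $0 < y \le 1$, we have $(|t| + y)^{-1} \lesssim 1 + \int_y^1 (t^2 + u^2)^{-1} \, du$. On the event of Lemma \ref{entrywise}, it follows for $|x| \le 2 - \kappa$ and $y_0 \le y \le 1$ that
\begin{equation}
\label{absolute}
\Big( \big( |A - x| + y \big)^{-1} \Big)_{aa} \lesssim 1 + \int_y^1 \Im G_A (x + \ii u)_{aa} \, \frac{du}{u} \lesssim \varphi.
\end{equation}

\subsection{Opening a Gap}
\label{Gap}

We first find a dense matrix with very small entries that pushes the eigenvalues away from a given energy. We then realize it in expectation, by resampling a few edges with a bias.

\begin{prop}
\label{gap}
Suppose that the conclusions of Lemma \ref{entrywise} hold. Let $|x| \le 2 - \kappa$ and $\varphi^{16} N^{-1} \le \eta \le \varphi^{-10}$. Then there is a graph $\cG'$ with no eigenvalue in $[x - \eta / 2, x + \eta / 2]$, such that $\cG \triangle \cG'$ has at most $\varphi^2 N^2 \eta^{3/2}$ edges and largest degree at most $2 \varphi^2 (1 + N \eta^{3/2})$.
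\end{prop}

\begin{proof}
For $y > 0$, let $g_y (t) = \arctan (y / t)$, with $g_y (0) = \pi / 2$. Define
\[
D = \frac{2 \eta}{\pi} g_{\eta} (A - x); \qquad J = A - x + D; \qquad B = |J|^{-1}.
\]
For $t \ge 0$, we have $\frac{2}{\pi} g_{\eta} (t) \ge \max \{ 0, 1 - t / \eta \}$, and $g_{\eta}$ is odd away from $0$. Thus $|t + \frac{2 \eta}{\pi} g_{\eta} (t)| \ge \max \{ |t|, \eta \}$ for all real $t$. Together with \eqref{absolute}, this gives
\begin{equation}
\label{bbounds}
\| B \| \le \eta^{-1}; \qquad \max_a B_{aa} \lesssim \varphi.
\end{equation}

Next we bound the entries of $D$. Since $|g_y (t)| \lesssim y / (|t| + y)$, \eqref{absolute} and the Cauchy--Schwarz inequality show that $\| g_y (A - x) \|_{\max} \lesssim \varphi y$ for $y \in [y_0, 1]$. We also have
\[
g_{\eta} (A - x) = g_{y_0} (A - x) + \int_{y_0}^{\eta} \Re G_A (x + \ii y) \, dy.
\]
Applying Lemma \ref{entrywise} to the integrand, and using $y_0 \le (\eta / N)^{1/2}$, we obtain
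\begin{equation}
\label{dbounds}
|D_{aa}| \lesssim \varphi \eta^2; \qquad |D_{ab}| \lesssim \varphi \eta^{3/2} N^{-1/2} \quad \text{for $a \ne b$}.
\end{equation}

Set $\delta = \varphi^2 \eta^{3/2}$. Keeping $\cG$ fixed, select each pair $\{ a, b \}$ of distinct vertices independently with probability $\delta$. Each selected pair is independently declared an edge of $\cG'$ with probability $p + \delta^{-1} \sigma \sqrt{N} D_{ab}$. By \eqref{dbounds}, this number is $p + O (\varphi^{-1})$, so it lies in $[0, 1]$. On the other pairs, $\cG'$ agrees with $\cG$. By the Chernoff bound, with probability $1 - o(1)$ at most $\delta N^2$ pairs are selected, and at most $2 \delta N + \varphi^2$ of them contain any one vertex. This gives the stated bounds on $\cG \triangle \cG'$.

Computing the mean of $A (\cG')$, we find that
\[
A (\cG') - x = J + R + V, \qquad \text{where} \quad R = - \delta H - \diag (D_{11}, \ldots , D_{NN}).
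\]
Here $V$ is symmetric with zero diagonal. Its entries above the diagonal are independent and centered, with $|V_{ab}| \lesssim N^{-1/2}$ and $\Var V_{ab} \lesssim \delta / N$. Since $\eta \le \varphi^{-10}$, we have $\| R \| \lesssim \delta + \varphi \eta^2 = o (\eta)$.

The norm of $V$ can be much larger than $\eta$, but $V$ is small relative to $|J|$. To see this, set $u_a = B^{1/2} e_a$ and write
\[
B^{1/2} V B^{1/2} = \sum_{a < b} V_{ab} (u_a u_b^{\top} + u_b u_a^{\top}).
\]
By \eqref{bbounds}, each summand has norm $O (\varphi N^{-1/2})$. Moreover,
\[
(u_a u_b^{\top} + u_b u_a^{\top})^2 \le 2 B_{bb} u_a u_a^{\top} + 2 B_{aa} u_b u_b^{\top},
\]
and $\sum_a u_a u_a^{\top} = B$. So the sum of the expected squares of the summands has norm at most
\[
C \delta N^{-1} (\Tr B) \| B \| \lesssim \varphi \delta \eta^{-1} = \varphi^3 \eta^{1/2} \le \varphi^{-2}.
\]
Lemma \ref{bernstein} now shows that $\| B^{1/2} V B^{1/2} \| \le 1/4$ with probability at least $1 - 2 N e^{- c \varphi^2}$.

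Fix an outcome in which this bound and the bounds on $\cG \triangle \cG'$ all hold. For $|t| \le \eta / 2$, the matrix $B^{1/2} \big( A (\cG') - x - t \big) B^{1/2}$ differs in norm from the orthogonal matrix $B^{1/2} J B^{1/2}$ by at most $3/4 + o(1)$. It is therefore invertible, so $x + t$ is not an eigenvalue of $\cG'$.
\end{proof}

\subsection{Proofs of the Main Results}
\label{Conclusion}

We work on the intersection of the event of Theorem \ref{uniform} with that of Lemma \ref{entrywise}, the latter applied with $\kappa / 2$ in place of $\kappa$. If $\dist (\cG, \cG') \le m \le N^2$, then $E = A (\cG') - A$ has zero diagonal and satisfies
\[
\| E \|_1 \lesssim m N^{-1/2}; \qquad \| E \|_2^2 \lesssim m / N \le (m^2 / N)^{1/3}.
\]
By \eqref{ah}, the matrices $A (\cG')$ and $H + E$ differ by a matrix of rank one. Their counting functions thus differ by at most one, and Theorem \ref{uniform} gives
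\begin{equation}
\label{graphbound}
\Disc_{\kappa} \big( A (\cG') \big) \lesssim \varphi^{18} \big( 1 + (m^2 / N)^{1/3} \big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{discrepancy}]
The upper bound follows from \eqref{graphbound}. If $m < \varphi^{26} \sqrt{N}$, then the claimed lower bound is less than $1/2$. It holds because the counting function takes integer values, while its semicircle prediction is continuous and passes through half-integers. If $m \ge \varphi^{26} \sqrt{N}$, apply Proposition \ref{gap} with $x = 0$ and
\[
\eta = \min \big\{ (\varphi^{-2} N^{-2} m)^{2/3}, \varphi^{-10} \big\} \ge \varphi^{16} N^{-1}.
\]
The resulting graph is within distance $m$ of $\cG$. Since it has no eigenvalue in $[- \eta / 2, \eta / 2]$, its discrepancy is at least $c N \eta \ge c \varphi^{-10} (m^2 / N)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resilience}]
The upper bounds are given by Proposition \ref{gap}. If $m = \varphi^{-30} N^2 \eta^{3/2}$, then $(m^2 / N)^{1/3} = \varphi^{-20} N \eta \ge 1$. The right side of \eqref{graphbound} is then $O (\varphi^{-2} N \eta)$, whereas $N \int_I \rho_{\sci} \asymp N \eta$. This proves the last statement of the theorem, and with it the lower bound on $R_{\mathrm{glob}}$. The lower bound on $R_{\mathrm{loc}}$ follows, since $R_{\mathrm{loc}}$ is an integer and $R_{\mathrm{loc}} \ge 2 R_{\mathrm{glob}} / N > 0$.
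\end{proof}

\begin{proof}[Proof of Proposition \ref{microscopic}]
Here $E = A (\cG') - A$ satisfies $\| E \|_1 \lesssim \varphi^{-9}$. For $s \in [0, 1]$ and $|x| \le 2 - \kappa / 2$, set $G_s = G_{A + s E} (x + \ii y_0)$. Lemma \ref{entrywise} gives $\| G_0 \|_{\max} \le 2$. The identity $G_s = G_0 - s G_0 E G_s$ then yields $\| G_s \|_{\max} \le 2 + 2 \| E \|_1 \| G_s \|_{\max}$, so $\| G_s \|_{\max} \le 4$.

If $v$ is a unit eigenvector of $A + s E$ whose eigenvalue $x$ is in this range, then $v_a^2 \le y_0 \Im (G_s)_{aa} \le 4 y_0$ for every $a$. The $i$-th eigenvalue of $A + s E$ is Lipschitz in $s$, and for almost every $s$ its derivative equals $v^{\top} E v$ for an associated unit eigenvector $v$. So, while it remains in $[\kappa / 2 - 2, 2 - \kappa / 2]$, it moves at speed at most $4 y_0 \| E \|_1 \lesssim (N \varphi)^{-1}$. An eigenvalue starting in $[\kappa - 2, 2 - \kappa]$ therefore never leaves the larger interval, and the proposition follows.
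\end{proof}

\appendix

\section{Concentration Inequalities}

We record the two published inequalities that were used above. The first is the Hanson--Wright inequality, in the exponential moment form established in the proof of \cite[Theorem 1.1]{RV}. The linear term is included by combining that form with the usual subgaussian bound, through the Cauchy--Schwarz inequality.

\begin{lem}[\cite{RV}]
\label{hansonwright}
Let $\xi$ be a random vector with independent centered coordinates satisfying $\EE [\exp (\xi_i^2 / K^2)] \le 2$. For a real matrix $R$ and a real vector $v$, set $Z = \xi^{\top} R \xi - \EE [\xi^{\top} R \xi] + v^{\top} \xi$ and $s^2 = \| R \|_2^2 + \| v \|^2$. There are $c, C > 0$, depending only on $K$, such that
\[
\EE [e^{\lambda Z}] \le \exp (C \lambda^2 s^2), \qquad \text{whenever $|\lambda| \| R \| \le c$}.
\]
Consequently, $\PP [|Z| > u] \le 2 \exp \big( - c \min \{ u^2 / s^2, u / \| R \| \} \big)$ for all $u > 0$.
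\end{lem}

For complex $R$ and $v$, we apply this to the real and imaginary parts separately. The second inequality is the matrix Bernstein inequality.

\begin{lem}[{\cite[Theorem 1.4]{Tro}}]
\label{bernstein}
Let $X_1, \ldots , X_n$ be independent centered $N \times N$ real symmetric random matrices with $\| X_i \| \le r$ almost surely. Set $s^2 = \big\| \sum_i \EE [X_i^2] \big\|$. Then, for all $u > 0$,
\[
\PP \bigg[ \Big\| \sum_i X_i \Big\| \ge u \bigg] \le 2 N \exp \Big( - \frac{u^2 / 2}{s^2 + r u / 3} \Big).
\]
\end{lem}

\begin{thebibliography}{99}

\bibitem{AM} D. Achlioptas and F. McSherry, Fast Computation of Low-Rank Matrix Approximations, \emph{J. ACM} \textbf{54}, 2007.

\bibitem{Agg} A. Aggarwal, Bulk Universality for Generalized Wigner Matrices With Few Moments, \emph{Probab. Theory Related Fields} \textbf{173}, 2019.

\bibitem{BLZ} C. Bordenave, G. Lugosi, and N. Zhivotovskiy, Noise Sensitivity of the Top Eigenvector of a Wigner Matrix, \emph{Probab. Theory Related Fields} \textbf{177}, 2020.

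\bibitem{CEH} G. Cipolloni, L. Erd\H{o}s, and J. Henheik, On a Rosenzweig--Porter-Type Model, preprint, arXiv:2607.02446.

\bibitem{EKYY1} L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin, Spectral Statistics of Erd\H{o}s--R\'enyi Graphs I: Local Semicircle Law, \emph{Ann. Probab.} \textbf{41}, 2013.

\bibitem{EKYY2} L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin, Spectral Statistics of Erd\H{o}s--R\'enyi Graphs II: Eigenvalue Spacing and the Extreme Eigenvalues, \emph{Comm. Math. Phys.} \textbf{314}, 2012.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, and H.-T. Yau, Local Semicircle Law and Complete Delocalization for Wigner Random Matrices, \emph{Comm. Math. Phys.} \textbf{287}, 2009.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, and J. Yin, Rigidity of Eigenvalues of Generalized Wigner Matrices, \emph{Adv. Math.} \textbf{229}, 2012.

\bibitem{FLM} A. Ferber, K. Luh, and G. McKinley, Resilience of the Rank of Random Matrices, \emph{Combin. Probab. Comput.} \textbf{30}, 2021.

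\bibitem{HKR} Y. He, A. Knowles, and R. Rosenthal, Isotropic Self-Consistent Equations for Mean-Field Random Matrices, \emph{Probab. Theory Related Fields} \textbf{171}, 2018.

\bibitem{HL} J. Huang and B. Landon, Rigidity and a Mesoscopic Central Limit Theorem for Dyson Brownian Motion for General $\beta$ and Potentials, \emph{Probab. Theory Related Fields} \textbf{175}, 2019.

\bibitem{IS} M. Ivkov and T. Schramm, Fast, Robust Approximate Message Passing, arXiv:2411.02764.

\bibitem{Pis} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright Inequality and Sub-Gaussian Concentration, \emph{Electron. Commun. Probab.} \textbf{18}, 2013.

\bibitem{SW} P. von Soosten and S. Warzel, Random Characteristics for Wigner Matrices, \emph{Electron. Commun. Probab.} \textbf{24}, 2019.

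\bibitem{SV} B. Sudakov and V. Vu, Local Resilience of Graphs, \emph{Random Structures Algorithms} \textbf{33}, 2008.

\bibitem{TVd} T. Tao and V. Vu, A Central Limit Theorem for the Determinant of a Wigner Matrix, \emph{Adv. Math.} \textbf{231}, 2012.

\bibitem{TVs} T. Tao and V. Vu, Random Matrices: Sharp Concentration of Eigenvalues, \emph{Random Matrices Theory Appl.} \textbf{2}, 2013.

\bibitem{Tro} J. A. Tropp, User-Friendly Tail Bounds for Sums of Random Matrices, \emph{Found. Comput. Math.} \textbf{12}, 2012.

\bibitem{Vu} V. Vu, Random Discrete Matrices, in \emph{Horizons of Combinatorics}, Bolyai Soc. Math. Stud. \textbf{17}, Springer, 2008.

\bibitem{Wig} E. P. Wigner, Characteristic Vectors of Bordered Matrices With Infinite Dimensions, \emph{Ann. of Math.} \textbf{62}, 1955.

\bibitem{ZK} X. Zhu and D. Kunisky, Generalized Noise Sensitivity of Eigenvectors: All Eigenvectors, Inhomogeneous Variance Profiles, and Dependent Resampling, preprint, arXiv:2602.15994.

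\end{thebibliography}

\end{document}
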